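# A characterization of weak transport–entropy inequalities in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gozlan, Roberto, Samson, Shu and Tetali characterized the two-sided barycentric transport–entropy inequality on the line, for costs that are quadratic near zero. We characterize it on $\mathbb R^n$, with constants independent of $n$: it is equivalent to an enlargement inequality for convex sets. We also characterize each of its halves $\overline{\mathrm T}^+$ and $\overline{\mathrm T}^-$. On the line our criteria hold for every even convex cost, with universal constants. We show that $\overline{\mathrm T}^+$ does not imply $\overline{\mathrm T}^-$, while $\overline{\mathrm T}^-$ implies $\overline{\mathrm T}^+$ after a dilation of the cost. For the quadratic cost the optimal dilation has order $\sqrt{n/\log n}$. The extremal example disproves a conjecture of Adamczak and Strzelecki.

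## 1. Introduction

### 1.1. Setting

All probability measures have a finite first moment. We write $\mathbb E$ for integration against $\mu$, $X$ for a vector with law $\mu$, and $\operatorname{dist}$ for Euclidean distance. The letters $C,c$ denote positive universal constants.

A *cost* is an even convex function $\theta:\mathbb R^n\to[0,\infty)$ with $\theta(0)=0$ and $\theta(x)\to\infty$ as $|x|\to\infty$. The weak transport cost of [GRST] is
$$\overline{\mathcal T}_\theta(\nu_2|\nu_1)=\inf\big\{\mathbf E\,\theta(Y_1-\mathbf E[Y_2|Y_1]) : Y_1\sim\nu_1,\ Y_2\sim\nu_2\big\}.$$
Let $H$ denote relative entropy. The measure $\mu$ satisfies

- $\overline{\mathrm T}^+(\theta)$ if $\overline{\mathcal T}_\theta(\nu|\mu)\le H(\nu|\mu)$ for all $\nu$;
- $\overline{\mathrm T}^-(\theta)$ if $\overline{\mathcal T}_\theta(\mu|\nu)\le H(\nu|\mu)$ for all $\nu$;
- $\overline{\mathrm T}(\theta)$ if it satisfies both.

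Put $\theta_K=\theta(\cdot/K)$. Let $\kappa^\pm=\kappa^\pm(\mu,\theta)$ be the infimum of the $K>0$ for which $\overline{\mathrm T}^\pm(\theta_K)$ holds, and let $\kappa=\max(\kappa^+,\kappa^-)$.

On the line, let $U=F_\mu^{-1}\circ F_\tau$ be the left-continuous nondecreasing map sending $\tau(dx)=\frac12e^{-|x|}dx$ to $\mu$. Put
$$\Delta(u)=\sup_y\,\big(U(y+u)-U(y)\big),\qquad \theta^{-1}(u)=\max\{t\ge0:\theta(t)\le u\}.$$

### 1.2. Previous results

The main theorem of [GRSST] concerns $n=1$ and costs equal to $t^2$ on an interval $[0,t_o]$. It states that
$$\kappa<\infty\iff \sup_{u>0}\frac{\Delta(u)}{\theta^{-1}(u+t_o^2)}<\infty .\tag{1}$$
Its constants depend on $\theta$ and $t_o$. The same paper treats costs that vanish near zero. The quadratic-linear case was found independently in [FMNW]. It corresponds to the condition $\Delta(1)<\infty$, which is the Bobkov–Götze criterion for the Poincaré inequality for convex functions [BG].

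The strongest later results known to me are the following.

- Shu and Strzelecki [SS] showed that the condition in (1) also characterizes $\overline{\mathrm T}^-$ on the line, under a growth assumption on $\theta$.
- Strzelecka, Strzelecki and Tkocz [SST] used (1) to obtain the optimal cost for symmetric laws with log-concave tails.
- Adamczak and Strzelecki [AS] proved that on $\mathbb R^n$ the convex Poincaré inequality is equivalent to $\overline{\mathrm T}$ with a quadratic-linear cost. Their constants for $\overline{\mathrm T}^+$ depend on the dimension, and they conjectured that this is unnecessary [AS, Remark 1.4]. They also noted that a Bobkov–Götze type criterion for $n>1$ is an open problem [AS, Remark 1.6].

In the classical setting, without convexity, Latała and Wojtaszczyk [LW, Proposition 2.9] derived Maurey's property $(\tau)$ from an enlargement inequality for all Borel sets together with Cheeger's inequality. Our results are in the same spirit. Here only convex sets are available, and Cheeger's inequality can fail because $\mu$ may be discrete.

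### 1.3. New results

For $u>0$ let $B_u=\{\theta\le u\}$, and let $\|\cdot\|_u$ be the norm with unit ball $B_u$. Write $\|\cdot\|$ for the case $u=1$, and set
$$L(\theta)=\inf\{L\ge1:\ \theta(x/L)\le\|x\|^2\text{ whenever }\|x\|\le1\}.$$
This number is invariant under dilations of $\theta$. It equals $1$ if $\theta$ coincides on $B_1$ with the square of a norm. It is finite exactly when $\theta(x)=O(|x|^2)$ near $0$. Finiteness is necessary for either transport inequality, unless $\mu$ lives on a hyperplane (Lemma 8).

Let $A$ be a closed convex set with $p=\mu(A)>0$, and put $\theta(x,A)=\min_{y\in A}\theta(x-y)$. Consider the conditions
$$
\begin{aligned}
\mathrm S(\theta):&\quad \mathbb E\,e^{\theta(X,A)}\le 1/p,\\
\mathrm S^+(\theta):&\quad \mathbb E\,\theta(X,A)\le\log(1/p),\\
\mathrm R(\theta):&\quad 1-\mu(A+B_u)\le e^{-u}\,\frac{1-p}{p}\quad\text{for all }u\ge1 .
\end{aligned}
$$
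Unless stated otherwise, they are required for all such $A$. Call $A$ *large* if $p\ge1/2$. We also use the condition
$$\mathrm V(\theta):\quad \operatorname{Var}_\mu h\le1\ \text{ for every convex $h$ that is 1-Lipschitz for }\|\cdot\|.$$

**Theorem 1.** Let $\mu$ be a probability measure on $\mathbb R^n$, and let $\theta$ be a cost with $L=L(\theta)<\infty$.

(a) The conditions $\overline{\mathrm T}$, $\mathrm S$ and $\mathrm R$ are equivalent up to dilation:
$$\overline{\mathrm T}(\theta)\Rightarrow \mathrm S(\theta_2),\quad \mathrm S(\theta)\Rightarrow\overline{\mathrm T}(\theta_{2000L}),\quad \mathrm S(\theta)\Rightarrow \mathrm R(\theta_2),\quad \mathrm R(\theta)\Rightarrow \mathrm S(\theta_4).$$

(b) $\overline{\mathrm T}^+(\theta)\Rightarrow \mathrm S^+(\theta)\Rightarrow\overline{\mathrm T}^+(\theta_{2000L})$.

(c) $\mathrm R(\theta)$ for large sets and $\mathrm V(\theta)$ together imply $\overline{\mathrm T}^-(\theta_{8000L})$. Conversely, $\overline{\mathrm T}^-(\theta)$ implies $\mathrm R(\theta_5)$ for large sets. It also implies $\mathrm V(\theta_\ell)$ if $\theta(x)\ge\|x\|^2/\ell^2$ on $B_1$.

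For example, take the quadratic cost. Up to universal factors, $\kappa$ is the least $K$ such that
$$\mu(A)\,\mu\big(\operatorname{dist}(\cdot,A)>Kt\big)\le e^{-t^2}\mu(A^c)\qquad\text{for all closed convex $A$ and all }t\ge1 .$$

On the line the dependence on $L$ can be removed. Put
$$M_0=\sup_{0<u\le1}\frac{\sqrt u\,\Delta(1)}{\theta^{-1}(u)},\qquad M_1=\sup_{u\ge1}\frac{\Delta(u)}{\theta^{-1}(u)}.$$
Let $J$ be the infimum of the $K$ for which $\mathrm S^+(\theta_K)$ holds for all closed half-lines.

**Theorem 2.** For every non-Dirac $\mu$ on $\mathbb R$ and every cost $\theta$,
$$\tfrac1{22}\max(M_0,M_1)\le\kappa^-\le\kappa\le24000\max(M_0,M_1),$$
$$\tfrac1{22}\max(M_0,J)\le\kappa^+\le48000\max(M_0,J).$$
If $\theta(t)=O(t^2)$ near $0$ and $\theta$ grows at most exponentially, then
$$\kappa^+<\infty\iff\Delta(1)<\infty\ \text{ and }\ \mathbb E\,e^{\theta(\varepsilon X)}<\infty\text{ for some }\varepsilon>0.\tag{2}$$

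Since $\theta^{-1}$ is concave, the first display contains (1). It also contains the characterization of $\overline{\mathrm T}^-$ in [SS], without a growth assumption. The numerical constants are not optimized, and for a particular cost they may be worse than those of [GRSST].

**Theorem 3.**

(a) On $\mathbb R^n$, $\kappa^+\le CL\sqrt n\,\kappa^-$ whenever $L=L(\theta)<\infty$. For every cost, $\kappa^-<\infty$ implies $\kappa^+<\infty$.

(b) For $\theta=|\cdot|^2$ we have $\kappa^+\le C\sqrt{n/\log(n+1)}\;\kappa^-$. This is optimal up to the value of $C$.

(c) There are measures $\mu_n$ on $\mathbb R^n$ with convex Poincaré constant at most $5/4$ such that, for every fixed cost $\varphi$ on $\mathbb R$, $\mu_n$ fails $\overline{\mathrm T}^+(\varphi(|\cdot|))$ for all large $n$.

(d) For $\theta(t)=t^2$, some measure on $\mathbb R$ has $\kappa^+<\infty$ and $\kappa^-=\infty$.

Part (c) disproves the conjecture in [AS, Remark 1.4].

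The next result is a Bobkov–Götze type criterion in every dimension. Let $C_P$ be the best constant in $\operatorname{Var}_\mu f\le C_P\,\mathbb E|\nabla f|^2$ for convex Lipschitz $f$, where $|\nabla f|$ is the local Lipschitz constant.

**Corollary 4.** Let $\beta$ be the supremum of $\mathbb E[\operatorname{dist}(X,A)\mid X\notin A]$ over large sets $A$ with $\mu(A)<1$. Let $v$ be the supremum of $\operatorname{Var}_\mu h$ over convex $h$ that are 1-Lipschitz for $|\cdot|$. Then
$$c(\beta^2+v)\le C_P\le C(\beta^2+v),\qquad v\le Cn\beta^2 .$$
In particular, $C_P<\infty$ if and only if $\beta<\infty$.

Finally, let $\mu$ be any probability measure, not necessarily a product, on a finite set $\Omega_1\times\dots\times\Omega_N$. Talagrand's convex distance [Tal] is given by $d_T(x,A)^2=\min_\rho\sum_i\rho(y_i\ne x_i)^2$, where $\rho$ runs over probability measures on $A$. Let $c_T$ be the best constant such that $\mu(A)\,\mathbb E e^{d_T(X,A)^2/c_T}\le1$ for all $A$. Let $c_M$ be the best constant in Marton's inequalities [Mar]
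$$\inf\mathbf E\sum_i\mathbf P(Z_i\ne Y_i\mid Y)^2\le c_M\,H(\nu|\mu).$$
These are required for all $\nu$, both with $Y\sim\mu,\ Z\sim\nu$ and with $Y\sim\nu,\ Z\sim\mu$.

**Corollary 5.** $c_T/4\le c_M\le2000^2\,c_T$.

The first bound is Marton's classical argument. The converse is the new part.

## 2. Preliminaries and necessary conditions

By convexity, $\theta_K$ decreases in $K$, and $\theta_K\le\theta/K$ for $K\ge1$. Moreover,
$$\theta(x)\ge u\|x\|_u\ \text{ if }\|x\|_u\ge1,\qquad\text{so}\qquad\theta\ge u\|\cdot\|_u-u\ \text{ everywhere}.\tag{3}$$
Let $d_u(x,A)$ be the distance from $x$ to $A$ in the norm $\|\cdot\|_u$.

Put $Q_\theta f(x)=\inf_y\{f(y)+\theta(x-y)\}$. We use the duality theorem of [GRST, Proposition 4.5], in the form stated in [AS, Lemma 2.5]:
$$\overline{\mathrm T}^+(\theta)\iff \mathbb E\,Q_\theta f+\log\mathbb E\,e^{-f}\le0,\qquad
\overline{\mathrm T}^-(\theta)\iff\log\mathbb E\,e^{Q_\theta f}\le\mathbb Ef.\tag{4}$$
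In both cases $f:\mathbb R^n\to\mathbb R$ runs over convex functions bounded below. For convex Lipschitz $f\ge0$, Jensen's inequality also gives
$$\int Q_\theta f\,d\nu_1-\int f\,d\nu_2\le\overline{\mathcal T}_\theta(\nu_2|\nu_1).\tag{5}$$

This section does not assume $L(\theta)<\infty$.

**Lemma 6.** For each fixed $A$, $\mathrm S(\theta)$ implies $\mathrm S^+(\theta)$ and $\mathrm R(\theta_2)$, and $\mathrm R(\theta)$ implies $\mathrm S(\theta_4)$.

*Proof.* Let $Z=\theta(\cdot,A)$, so that $\{Z>u\}=(A+B_u)^c$. The first implication is Jensen's inequality. Next, $\mathrm S(\theta)$ gives $(e^{2u}-1)\mu(Z>2u)\le(1-p)/p$. Since $\theta_2(\cdot,A)\le Z/2$ and $e^{2u}-1\ge e^u$ for $u\ge1$, we get $\mathrm R(\theta_2)$.

Assume $\mathrm R(\theta)$ and put $b=1+\log(1/p)$. Then $\mu(Z>u)\le(1-p)\min(1,e^{b-u})$ for all $u>0$. Integrating, and using $2\sqrt p\le 1+p$,
$$\mathbb Ee^{Z/4}\le p+\tfrac43(1-p)e^{b/4}\le p+\frac{2(1-p)}{\sqrt p}\le\frac1p .\qquad\square$$

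**Lemma 7.** Let $A$ be large and $q=\mu(A^c)$. If $\mu$ satisfies $\overline{\mathrm T}^+(\theta)$ or $\overline{\mathrm T}^-(\theta)$, then
$$\mathbb E\,d_u(X,A)\le\frac{4q}{\min(1,\sqrt u)}\qquad(u>0).\tag{6}$$
If $\mu$ satisfies $\overline{\mathrm T}^-(\theta)$, then
$$1-\mu(A+5B_u)\le e^{-u}q\qquad(u\ge1).\tag{7}$$

*Proof.* Let $f=u\,d_u(\cdot,A)$. By (3), $Q_\theta f\ge(f-u)_+$.

Put $\eta=\min(1,\sqrt u)$. Let $\nu_\pm$ have density $1\pm\eta$ on $A^c$ and $1\mp\eta q/(1-q)$ on $A$, with respect to $\mu$. Entropy is bounded by the $\chi^2$-divergence, so
$$H(\nu_\pm|\mu)\le\frac{\eta^2q}{1-q}\le2uq.$$
By (5), $\overline{\mathrm T}^-$ applied to $\nu_+$ gives
$$(1+\eta)(\mathbb Ef-uq)-\mathbb Ef\le2uq.$$
Similarly, $\overline{\mathrm T}^+$ applied to $\nu_-$ gives
$$\mathbb Ef-uq-(1-\eta)\mathbb Ef\le2uq.$$
In either case $\eta\,\mathbb Ef\le4uq$, which is (6).

Now assume $\overline{\mathrm T}^-(\theta)$ and $u\ge1$. By (4) and (6), $\mathbb Ee^{(f-u)_+}\le e^{4uq}$. Since $2q\le1$, convexity of the exponential gives
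$$(e^{4u}-1)\,\mu(f>5u)\le e^{4uq}-1\le2q(e^{2u}-1).$$
Thus $\mu(f>5u)\le2q/(e^{2u}+1)\le qe^{-u}$. $\square$

**Lemma 8.** If $\mu$ satisfies $\overline{\mathrm T}^+(\theta)$ or $\overline{\mathrm T}^-(\theta)$ and is not supported on an affine hyperplane, then $L(\theta)<\infty$.

*Proof.* Let $|\xi|=1$, and let $m$ be a median of $\langle\xi,X\rangle$. Apply (6) to the two half-spaces bounded by $\{\langle\xi,\cdot\rangle=m\}$. For $u\le1$ this gives
$$\frac4{\sqrt u}\max_{z\in B_u}\langle\xi,z\rangle\ge\mathbb E|\langle\xi,X\rangle-m|\ge\tfrac12\mathbb E|\langle\xi,X-\mathbb EX\rangle|.$$
The right side has a positive lower bound on the unit sphere. So the sets $B_u/\sqrt u$, $u\le 1$, all contain a fixed ball, and hence contain $B_1/L$ for some $L\geq 1$. This says that $L(\theta)\le L$. $\square$

**The necessary conditions in Theorem 1.** Let $\mu_A=\mu(\cdot\,|A)$. Barycenters of measures on $A$ lie in $A$. So $\overline{\mathrm T}^+(\theta)$ gives
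$$\mathbb E\theta(X,A)\le\overline{\mathcal T}_\theta(\mu_A|\mu)\le\log(1/p),$$
which is $\mathrm S^+(\theta)$.

If $\overline{\mathrm T}^-(\theta)$ holds as well, apply (4) to $f=\theta(\cdot,A)$. Since $Q_\theta f\ge2\theta_2(\cdot,A)$, we obtain $\mathrm S(\theta_2)$.

Now assume only $\overline{\mathrm T}^-(\theta)$. By (7), $\mathrm R(\theta_5)$ holds for large sets. Suppose that $\theta\ge\|\cdot\|^2/\ell^2$ on $B_1$, and let $h$ be convex, 1-Lipschitz for $\|\cdot\|$ and bounded below. For $0<\lambda\le1$, this assumption and (3) give $Q_\theta(\lambda h)\ge\lambda h-\lambda^2\ell^2/4$. So by (4),
$$\mathbb E\big[e^{\lambda(h-\mathbb Eh)}-1-\lambda(h-\mathbb Eh)\big]\le e^{\lambda^2\ell^2/4}-1 .$$
Divide by $\lambda^2$ and let $\lambda\to0$. Fatou's lemma gives
$$\operatorname{Var}_\mu h\le\ell^2/2.\tag{8}$$
If $h$ is not bounded below, apply this to $\max(h,-j)$ and let $j\to\infty$. This proves $\mathrm V(\theta_\ell)$.

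## 3. From convex sets to convex functions

Throughout this section we fix
$$K=1000,\qquad a=\tfrac1{24},\qquad\phi=\theta_{KL},\qquad P=Q_\phi .$$
Then
$$\phi\le\theta/K,\qquad\phi(z)\le\|z\|^2/K^2\quad\text{for }\|z\|\le K.\tag{9}$$
The operator $P$ is monotone, preserves convexity, and satisfies $Pf\le f$. Convexity of $\phi$ gives $Q_{\theta_{2KL}}f\le PPf$. It therefore suffices to prove the inequalities in (4) with $PPf$ in place of the infimum convolution.

We split the space at a median of $Pf$. The second application of $P$ controls the part above the median. The gap $f-Pf$ pays for the part below it.

### 3.1. Above the median

**Lemma 9.** Let $\Psi(z)=z$ or $\Psi(z)=e^z-1$. Assume that
$$\mathbb E\,\Psi(\theta(X,A))\le2\mu(A^c)\quad\text{for all large }A.\tag{10}$$
If $w\ge0$ is convex and $\mu(w=0)\ge1/2$, then
$$\mathbb E\,\Psi(Pw)\le\mathbb E\big(1-e^{-\min(w,a)}\big).$$

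*Proof.* Put
$$v=Pw,\qquad\bar w=\min(w,a),\qquad\bar v=\min(v,a),\qquad\delta=\bar w-\bar v\ge0.$$
The sets $A_t=\{w\le t\}$, $t\ge0$, are large. By (3), (10) and Markov's inequality,
$$\mu\big(d_1(\cdot,A_t)>16\big)\le\tfrac18\,\mu(w>t).\tag{11}$$

Let $0<t\le a$. Suppose that $w(x)>t$ and that $\|x-y\|\le16$ for some $y\in A_{t/2}$. We claim that $\delta(x)\ge t^2/(4a)$. Note that $256/K^2\le a/4$.

- If $w(x)\le a$, use the point $(1-\lambda)x+\lambda y$ with $\lambda=t/a$ in the definition of $Pw(x)$. Convexity and (9) give
$$v(x)\le w(x)-\frac{\lambda t}2+\frac{\lambda^2a}4=w(x)-\frac{t^2}{4a}.$$
- If $w(x)>a$, use the point $y$. Then $v(x)\le t/2+a/4\le3a/4$, so $\delta(x)\ge a/4\ge t^2/(4a)$.

The claim and (11) give
$$\mu(w>t)\le\mu(4a\delta\ge t^2)+\tfrac18\mu(w>t/2),\qquad0<t\le a.$$
Integrating against $2t\,dt$ over $(0,a)$ yields $\mathbb E\bar w^2\le4a\,\mathbb E\delta+\frac12\mathbb E\bar w^2$. That is,
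$$\mathbb E\delta\ge3\,\mathbb E\bar w^2.\tag{12}$$

Next, $(v-a)_+\le\theta(\cdot,A_a)/K$ by (9). Since $\Psi$ is increasing and convex with $\Psi(0)=0$, (10) gives
$$\mathbb E\Psi((v-a)_+)\le\frac2K\,\mu(w>a)\le\frac2{Ka^2}\,\mathbb E\bar w^2.$$
For either choice of $\Psi$,
$$\Psi(v)\le\bar v+\bar v^2+e^a\Psi((v-a)_+)\le\bar w-\delta+\bar w^2+e^a\Psi((v-a)_+).$$
Using (12) and $2e^a/(Ka^2)<3/2$, we conclude that
$$\mathbb E\Psi(v)\le\mathbb E(\bar w-\bar w^2/2)\le\mathbb E(1-e^{-\bar w}).\qquad\square$$

### 3.2. Below the median

Fix a convex $f$ bounded below, and put $g=Pf$. After adding a constant to $f$, we may assume that $0$ is a median of $g$. Let $G_0=\{g\ge0\}$, and let $s\ge0$ be a median of $f-g$ under $\mu(\cdot\,|G_0)$. Then each of the sets
$$G=G_0\cap\{f-g\le s\},\qquad G'=G_0\cap\{f-g\ge s\}$$
has measure at least $1/4$. Write $f_-=\max(-f,0)$ and $\Phi(z)=e^z-1-z$.

We bound $f$ from below by affine functions chosen at the points of $G$. A single affine minorant is used for a similar purpose in [AS, Lemma 2.4].

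**Lemma 10.**

(i) If $\mathrm S^+(\theta)$ holds, then $\mathbb E\Phi(f_-)\le\min(s,1)/8$.

(ii) If $\mathrm S^+(\theta)$ or $\mathrm V(\theta)$ holds, then $\mathbb E\Phi(-f_-)\le s/4$.

*Proof.* Let $x\in G$. The convex function $f$ dominates the finite concave function $y\mapsto g(x)-\phi(x-y)$. By separation, some affine function $l_x$ lies between them. In particular,
$$0\le g(x)\le l_x(x)\le f(x)\le g(x)+s.$$
Let $\xi$ be the slope of $l_x$. Evaluating $l_x$ at $x-z$ gives $\langle\xi,z\rangle\le s+\phi(z)$ for all $z$. By (9), the dual norm of $\xi$ satisfies
$$\|\xi\|_*\le\inf_{0<r\le1}\frac{s+r^2}{Kr}\le\sigma:=\frac{2\max(s,\sqrt s)}K .$$
So $h=\sup_{x\in G}l_x$ is convex and $\sigma$-Lipschitz for $\|\cdot\|$. It satisfies $h\le f$ everywhere and $h\ge0$ on $G$. If $s=0$, this gives $f\ge0$ and there is nothing to prove. Assume from now on that $s>0$.

(i) Let $t>0$ and $A=\{f\le-t\}$, and suppose that $p=\mu(A)>0$.

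On $G$ we have $d_1(\cdot,A)\ge t/\sigma$, so $\theta(\cdot,A)\ge t/\sigma-1$ by (3). On $G_0$ we have $0\le g\le-t+\theta(\cdot,A)/K$. Hence $\mathrm S^+(\theta)$ gives both
$$\log\frac1p\ge\frac14\Big(\frac t\sigma-1\Big)\qquad\text{and}\qquad\log\frac1p\ge\frac{Kt}2 .$$
Use the first bound if $s\le1$ and the second if $s>1$. With $\rho=8\sqrt{\min(s,1)}/K$, we get $\mu(f_-\ge t)\le2e^{-t/\rho}$. Therefore
$$\mathbb E\Phi(f_-)\le2\int_0^\infty(e^t-1)e^{-t/\rho}\,dt=\frac{2\rho^2}{1-\rho}\le\frac{\min(s,1)}8 .$$

(ii) For $z\ge0$ we have $\Phi(-z)\le\min(\Phi(z),z^2,z)$. Under $\mathrm S^+(\theta)$, the claim therefore follows from (i).

Under $\mathrm V(\theta)$ we have $\operatorname{Var}_\mu h\le\sigma^2$. Since $\mu(h\ge0)\ge1/4$, Chebyshev's inequality gives $\mathbb Eh\ge-2\sigma$. Hence $f_-\le|h-\mathbb Eh|+2\sigma$, and so $\mathbb Ef_-^2\le9\sigma^2$. It follows that
$$\mathbb E\Phi(-f_-)\le\min(9\sigma^2,3\sigma)\le s/4.\qquad\square$$

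### 3.3. End of the proof of Theorem 1

Put $k=Pg=PPf$. Then $k\le g$ and $k\le P(g_+)$, and $P(g_+)\ge0$. On $G_0^c$ we have $g\le-f_-$. So whenever (10) holds, Lemma 9 with $w=g_+$ gives
$$\mathbb E\Psi(k)\le\mathbb E\big[(1-e^{-\min(g,a)})\mathbf 1_{G_0}\big]+\mathbb E\big[\Psi(-f_-)\mathbf 1_{G_0^c}\big].\tag{13}$$

**The inequality $\overline{\mathrm T}^+$.** Assume $\mathrm S^+(\theta)$. Since $\log(1/p)\le2(1-p)$ for $p\ge1/2$, condition (10) holds with $\Psi(z)=z$. By (13) and $\log y\le y-1$,
$$\mathbb Ek+\log\mathbb Ee^{-f}\le\mathbb E\big[(e^{-f}-e^{-\min(g,a)})\mathbf 1_{G_0}\big]+\mathbb E\Phi(f_-).$$
On $G_0$,
$$e^{-f}-e^{-\min(g,a)}\le-e^{-a}\big(1-e^{-(f-g)}\big)\le0.$$
Restricting to $G'$, the first term on the right is at most
$$-\tfrac14e^{-a}(1-e^{-s})\le-\tfrac18\min(s,1).$$
By Lemma 10(i) the sum is nonpositive. So $\overline{\mathrm T}^+(\theta_{2000L})$ holds by (4), which proves (b).

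**The inequality $\overline{\mathrm T}^-$.** Assume $\mathrm S(\theta)$ for large sets, together with either $\mathrm S^+(\theta)$ or $\mathrm V(\theta)$. Then (10) holds with $\Psi(z)=e^z-1$. We may assume $\mathbb Ef<\infty$. On $G_0$ we have $1-e^{-\min(g,a)}\le g$. So (13) and Lemma 10(ii) give
$$\log\mathbb Ee^k-\mathbb Ef\le\mathbb E(e^k-1-f)\le-\mathbb E\big[(f-g)\mathbf 1_{G_0}\big]+\mathbb E\Phi(-f_-)\le-\frac s4+\frac s4=0.$$
Hence $\overline{\mathrm T}^-(\theta_{2000L})$ holds.

Together with Lemma 6, these two statements prove (a). For (c), the hypotheses give $\mathrm S(\theta_4)$ for large sets and $\mathrm V(\theta_4)$, so the second statement applies to $\theta_4$. $\square$

## 4. Proofs of the corollaries

From now on, $\alpha(t)=t^2$ for $|t|\le1$ and $\alpha(t)=2|t|-1$ for $|t|>1$. Note that $\alpha(\lceil u\rceil)\le3u$ for $u\ge1$.

**Proof of Corollary 4.** Clearly $v\le C_P$. For a large set $A$, the function $f=(\operatorname{dist}(\cdot,A)-\varepsilon)_+$ vanishes near $A$. Hence
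$$\mathbb Ef^2\le2\operatorname{Var}_\mu f\le2C_P\,\mu(A^c).$$
The Cauchy–Schwarz inequality and $\varepsilon\to0$ give $\beta^2\le2C_P$.

Conversely, apply Markov's inequality to successive enlargements of a large set $A$. This gives
$$\mu\big(\operatorname{dist}(\cdot,A)>je\beta\big)\le e^{-j}\mu(A^c),\qquad j\in\mathbb N.\tag{14}$$
For coordinate half-spaces, (14) yields $\operatorname{Var}X_i\le C\beta^2$. Thus $v\le\mathbb E|X-\mathbb EX|^2\le Cn\beta^2$.

Rescale so that $\max(e\beta,\sqrt v)=1$, and take $\theta=\alpha(|\cdot|)$, for which $L=1$. By (14), $\mathrm R(\theta_3)$ holds for large sets. Also $\mathrm V(\theta_3)$ holds. Theorem 1(c) gives $\overline{\mathrm T}^-(\theta_R)$ with $R=24000$.

For convex Lipschitz $f$ and small $\lambda>0$, we have $Q_{\theta_R}(\lambda f)\ge\lambda f-\lambda^2R^2|\nabla f|^2/4$. The expansion used for (8) then gives $C_P\le R^2/2$. $\square$

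**Proof of Corollary 5.** Embed the product in $\prod_i\mathbb R^{\Omega_i}$ by $\iota(x)=(\delta_{x_1},\dots,\delta_{x_N})$. For $b>0$ let
$$\theta(z)=\frac1{4b}\sum_i\|z_i\|_{\ell^1}^2.$$
This is the square of a norm, so $L=1$. If $\rho$ has marginals $\rho_i$, then $\|\delta_{x_i}-\rho_i\|_{\ell^1}=2\rho(y_i\ne x_i)$. Hence $\overline{\mathrm T}(\theta)$ for $\iota_\#\mu$ is the pair of Marton inequalities with constant $b$.

Also $\theta(\iota(x),\operatorname{conv}\iota(A))=d_T(x,A)^2/b$. Every convex set $A'$ contains $\operatorname{conv}\iota(\iota^{-1}A')$, which has the same measure. So $\mathrm S(\theta)$ is Talagrand's inequality with constant $b$. Now apply Theorem 1(a). $\square$

## 5. The line

**Lemma 11.** Let $u>0$.

(i) Every closed half-line $A$ with $p=\mu(A)>0$ satisfies
$$\mu\big(\operatorname{dist}(\cdot,A)>\Delta(u)\big)\le e^{-u}(1-p)/p.$$

(ii) If $\mu(\operatorname{dist}(\cdot,A)>r)\le e^{-u}\mu(A^c)$ for all large half-lines $A$, then $\Delta(u)\le2r$.

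*Proof.* Reflecting $\mu$ replaces $U(y)$ by $-U(-y)$ outside a countable set. By left continuity, this does not change $\Delta$.

(i) We may take $A=(-\infty,x]$ and $p<1$. Choose $y$ with $F_\tau(y)=p$. Then $U(y)\le x$, so
$$\mu\big((x+\Delta(u),\infty)\big)\le1-F_\tau(y+u)\le\tfrac12e^{-y}e^{-u}.$$
The factor $\frac12e^{-y}$ equals $1-p$ if $p\ge1/2$, and $1/(4p)$ otherwise. In both cases it is at most $(1-p)/p$.

(ii) For $y\ge0$, apply the hypothesis to $A=(-\infty,U(y)]$. It gives $\mu((U(y)+r,\infty))\le1-F_\tau(y+u)$, so $U(y+u)\le U(y)+r$. By reflection and left continuity, $U(y)-U(y-u)\le r$ for $y\le0$. An increment across $0$ is at most $U(u)-U(-u)\le2r$. $\square$

On the line it suffices to check $\mathrm S$ and $\mathrm S^+$ on half-lines. Indeed, a compact interval is the intersection of two half-lines with disjoint complements, say of masses $q_1$ and $q_2$. The integrals of $e^{\theta(\cdot,A)}-1$ and of $\theta(\cdot,A)$ are the sums of the corresponding integrals for the two half-lines. It remains to note that
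$$\frac{q_1}{1-q_1}+\frac{q_2}{1-q_2}\le\frac{q_1+q_2}{1-q_1-q_2},\qquad(1-q_1)(1-q_2)\ge1-q_1-q_2 .$$

**Proof of Theorem 2.** Replacing $\theta$ by $\theta_K$ divides each of $\kappa^\pm,M_0,M_1,J$ by $K$. We use this to normalize.

*Lower bounds.* Assume $\overline{\mathrm T}^+(\theta)$ or $\overline{\mathrm T}^-(\theta)$, and let $u\le1$. By (6) and Markov's inequality, every large half-line satisfies
$$\mu\big(\operatorname{dist}(\cdot,A)>4e\,\theta^{-1}(u)/\sqrt u\big)\le e^{-1}\mu(A^c).$$
Lemma 11(ii) gives $M_0\le8e<22$. Under $\overline{\mathrm T}^-(\theta)$, (7) and Lemma 11(ii) give $M_1\le10$. Under $\overline{\mathrm T}^+(\theta)$ we have $\mathrm S^+(\theta)$, so $J\le1$.

*Upper bounds.* Assume $M_0<1$, and put $D=\Delta(1)\in(0,\infty)$. Then $\theta(t)\le t^2/D^2$ for $|t|\le D$. Following a device of [SST], set
$$\psi=\max(\theta,\alpha_D).$$
This cost equals $t^2/D^2$ on $[-D,D]$, so $L(\psi)=1$. Since $\Delta$ is nondecreasing and subadditive, $\Delta(u)\le\lceil u\rceil D$. Hence $\alpha_D(\Delta(u))\le3u$ for $u\ge1$.

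Suppose also that $M_1<1$. Then $\psi_3(\Delta(u))\le u$ for $u\ge1$. Lemma 11(i) gives $\mathrm R(\psi_3)$ for half-lines. By Lemma 6, $\mathrm S(\psi_{12})$ holds for half-lines, and hence for all closed intervals. Theorem 1(a) gives $\overline{\mathrm T}(\psi_{24000})$, so $\kappa\le24000$.

Suppose instead that $J<1$, so that $\mathrm S^+(\theta)$ holds. The preceding argument, applied to $\alpha_D$ alone, gives $\mathrm S(\alpha_{12D})$ and hence $\mathrm S^+(\alpha_{12D})$. Since $\psi_{24}\le\frac12(\theta+\alpha_{12D})$, we get $\mathrm S^+(\psi_{24})$. Theorem 1(b) gives $\kappa^+\le48000$.

*Proof of (2).* Under the stated assumptions, $M_0<\infty$ if and only if $D=\Delta(1)<\infty$.

Assume $\mathrm S^+(\theta_K)$, and let $m$ be a median of $\mu$. Testing on $[m+t,\infty)$ and $(-\infty,m-t]$ gives
$$\mu(|X-m|\ge t)\le2e^{-\theta_K(t)/2}.$$
So $e^{\theta_K(X-m)/4}$ is integrable. By convexity, so is $e^{\theta_{4K}(X)}$.

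Conversely, assume $D<\infty$ and $I=\mathbb Ee^{\theta(\varepsilon X)}<\infty$. For a large half-line, Lemma 11(i) gives
$$\mathbb E\theta_K(X,A)\le2(1-p)\sum_{j\ge0}e^{-j}\,\theta\big((j+1)D/K\big).$$
By dominated convergence, the sum is at most $1/2$ for large $K$. The right side is then at most $\log(1/p)$.

If $p<1/2$, some $b\in A$ has $\theta(\varepsilon b)\le\log(I/p)$. Hence
$$\mathbb E\theta_{2/\varepsilon}(X,A)\le\tfrac12\mathbb E\theta(\varepsilon X)+\tfrac12\theta(\varepsilon b)\le\Big(\frac{\log I}{\log2}+\frac12\Big)\log\frac1p .$$
Therefore $J<\infty$, and so $\kappa^+<\infty$. $\square$

## 6. Proof of Theorem 3

For the upper bounds, assume $\overline{\mathrm T}^-(\theta)$ and $\mathbb EX=0$. By (7) and Lemma 6, $\mathrm S^+(\theta_{20})$ holds for large sets. In view of Theorem 1(b), it remains to treat sets $A$ with $p=\mu(A)<1/2$. Let $b\in A$ be the barycenter of $\mu_A$. Jensen's inequality gives
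$$\theta(b)\le\overline{\mathcal T}_\theta(\mu|\mu_A)\le\log(1/p).\tag{15}$$

**(a)** Apply (7) to half-spaces, using $B_u\subset uB_1$ for $u\ge1$. This gives $\mathbb E\langle\xi,X\rangle^2\le C$ whenever $\|\xi\|_*\le1$.

By John's theorem [Ball, Lecture 3], there are $\xi_i$ with $\|\xi_i\|_*=1$ and weights $c_i\ge0$ with $\sum c_i=n$ such that $\|x\|^2\le\sum c_i\langle\xi_i,x\rangle^2$ for all $x$. Thus $\mathbb E\|X\|^2\le Cn$, and $RB_1$ is large for $R=C\sqrt n$.

Convexity gives $\theta_{K+K'}(x+y)\le\theta_K(x)+\theta_{K'}(y)$. Therefore
$$\theta_{R+21}(x,A)\le\theta_{R+20}(x)+\theta(b)\le1+\theta_{20}(x,RB_1)+\theta(b).$$
By (15), the expectation is at most $1+\log2+\log(1/p)\le4\log(1/p)$. So $\mathrm S^+(\theta_{4(R+21)})$ holds, and the bound in (a) follows.

For an arbitrary cost, restrict to the linear span of the support of $\mu$. There $L<\infty$ by Lemma 8, so the same argument applies.

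**(b), upper bound.** Let $\theta=|\cdot|^2$ and $d=\operatorname{dist}(\cdot,A)$. By (8), $\operatorname{Var}_\mu d\le1/2$. Since $d=0$ on $A$, we get $p(\mathbb Ed)^2\le1/2$, and so
$$\mathbb Ed^2\le1/p.$$
By (8) and (15) we also have
$$\mathbb Ed^2\le\mathbb E|X|^2+|b|^2\le n/2+\log(1/p).$$
Use the first estimate when $p\ge1/(n+1)$ and the second otherwise. In both cases
$$\mathbb Ed^2\le\frac{Cn}{\log(n+1)}\log\frac1p .$$
Theorem 1(b) gives the upper bound.

**(b), optimality.** Let $\gamma$ be the standard Gaussian measure on $\mathbb R^n$, and put
$$\mu_n=(1-\varepsilon)\gamma+\varepsilon\delta_0,\qquad\varepsilon=\frac1{4n}.$$
Testing $\mathrm S^+$ on $A=\{0\}$ gives
$$(\kappa^+)^2\ge\frac{3n}{4\log(4n)}.$$
We now use Theorem 1(c) to show that $\kappa^-$ is bounded.

If $h$ is 1-Lipschitz, then $|h(0)-\int h\,d\gamma|\le\sqrt n$. The Gaussian Poincaré inequality gives $\operatorname{Var}_{\mu_n}h\le1+\varepsilon n=5/4$. So $\mathrm V(\theta_4)$ holds.

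Let $A$ be large for $\mu_n$. Then $\gamma(A)\ge1/3$. This forces $\operatorname{dist}(0,A)\le1$, because a half-space at distance $1$ from the origin has Gaussian measure less than $1/3$. Maurey's inequality [Mau] states that $\int e^{\operatorname{dist}(\cdot,A)^2/4}d\gamma\le1/\gamma(A)$. For $u\ge1$ it gives
$$\mu_n\big(\operatorname{dist}(\cdot,A)>4\sqrt u\big)=(1-\varepsilon)\,\gamma\big(\operatorname{dist}(\cdot,A)>4\sqrt u\big)\le\frac{3(1-\varepsilon)\gamma(A^c)}{e^{4u}-1}\le e^{-u}\mu_n(A^c).$$
So $\mathrm R(\theta_4)$ holds for large sets, and $\kappa^-\le32000$.

**(c)** Use the same measures $\mu_n$. For convex Lipschitz $f$,
$$0\le\int f\,d\gamma-f(0)\le\int\langle\nabla f(x),x\rangle\,d\gamma\le\Big(n\int|\nabla f|^2d\gamma\Big)^{1/2}.$$
Therefore
$$\operatorname{Var}_{\mu_n}f=(1-\varepsilon)\operatorname{Var}_\gamma f+\varepsilon(1-\varepsilon)\Big(\int f\,d\gamma-f(0)\Big)^2\le\frac54\int|\nabla f|^2d\mu_n .$$
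On the other hand, $\overline{\mathrm T}^+(\varphi(|\cdot|))$ tested on $\delta_0$ would give
$$\varphi(c\sqrt n)\le\int\varphi(|x|)\,d\mu_n\le\log(4n).$$
This fails for large $n$, since a cost grows at least linearly.

Moreover, under $\mu_n$ the convex 1-Lipschitz function $|x|$ lies $c\sqrt n$ below its median with probability at least $1/(4n)$. So the convex Poincaré inequality gives no dimension-free exponential bound on lower tails. This answers a related question in [AS, Section 2.1].

**(d)** Let $U$ be the odd Lipschitz function whose derivative on $(0,\infty)$ is the indicator of $\bigcup_{j\ge1}[j^4,j^4+j]$. Let $\mu=U_\#\tau$. Then $\Delta(1)=1$, and
$$|U(y)|\le\sum_{j\le|y|^{1/4}}j\le\sqrt{|y|}.$$
So $\mathbb Ee^{X^2/2}<\infty$, and $\kappa^+<\infty$ by (2). But $\Delta(j)=j$ for every positive integer $j$. Hence $M_1=\infty$, and $\kappa^-=\infty$ by Theorem 2. $\square$

## References

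Numbered statements are cited from the arXiv versions.

- **[AS]** R. Adamczak, M. Strzelecki, *On the convex Poincaré inequality and weak transportation inequalities*, Bernoulli 25 (2019); arXiv:1703.01765.
- **[Ball]** K. Ball, *An elementary introduction to modern convex geometry*, in Flavors of Geometry, MSRI Publ. 31 (1997).
- **[BG]** S. Bobkov, F. Götze, *Discrete isoperimetric and Poincaré-type inequalities*, Probab. Theory Related Fields 114 (1999).
- **[FMNW]** N. Feldheim, A. Marsiglietti, P. Nayar, J. Wang, *A note on the convex infimum convolution inequality*, Bernoulli 24 (2018); arXiv:1505.00240.
- **[GRSST]** N. Gozlan, C. Roberto, P.-M. Samson, Y. Shu, P. Tetali, *Characterization of a class of weak transport-entropy inequalities on the line*, Ann. Inst. H. Poincaré Probab. Statist. 54 (2018); arXiv:1509.04202.
- **[GRST]** N. Gozlan, C. Roberto, P.-M. Samson, P. Tetali, *Kantorovich duality for general transport costs and applications*, J. Funct. Anal. 273 (2017); arXiv:1412.7480.
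- **[LW]** R. Latała, J. O. Wojtaszczyk, *On the infimum convolution inequality*, Studia Math. 189 (2008); arXiv:0801.4036.
- **[Mar]** K. Marton, *A measure concentration inequality for contracting Markov chains*, Geom. Funct. Anal. 6 (1996).
- **[Mau]** B. Maurey, *Some deviation inequalities*, Geom. Funct. Anal. 1 (1991).
- **[SS]** Y. Shu, M. Strzelecki, *A characterization of a class of convex log-Sobolev inequalities on the real line*, Ann. Inst. H. Poincaré Probab. Statist. 54 (2018); arXiv:1702.04698.
- **[SST]** M. Strzelecka, M. Strzelecki, T. Tkocz, *On the convex infimum convolution inequality with optimal cost function*, ALEA 14 (2017); arXiv:1702.07321.
- **[Tal]** M. Talagrand, *Concentration of measure and isoperimetric inequalities in product spaces*, Publ. Math. IHÉS 81 (1995).
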